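# Static avalanches in the Sherrington–Kirkpatrick model, from single spins to the system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the jumps of the ground state of the Sherrington–Kirkpatrick (SK) spin glass under a change of field, rigorously and at a finite number $N$ of spins. Replica theory predicts the size exponents $\tau=\rho=1$ from events that flip a finite fraction of the spins. We prove that these exponents hold down to single spins. When a uniform field is swept within the width of an additional Gaussian random field, each logarithmic window of sizes contains on average of order $\sqrt N$ jumps, and the magnetization curve has of order $\sqrt N\ln N$ steps. The same size law holds without random fields at zero field, and at any field for a probe of random direction. In a uniform field alone, the mean number of steps lies between orders $\sqrt N\ln N$ and $N^{2/3}$. If that field is strong, $\tau=\rho=1$ holds over a range of sizes growing as a power of $N$.

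---

A slowly driven disordered magnet responds in bursts whose sizes can span many decades [1]. In glasses with long-range interactions this is attributed to marginal stability: there are as many soft degrees of freedom as stability permits [2]. The SK model is the standard example. In simulations of its hysteresis loop, the magnetization jump $\Delta M$ and the number $N_{\rm fl}$ of flipped spins have densities $\Delta M^{-\tau}$ and $N_{\rm fl}^{-\rho}$, with both exponents close to one [3,4].

The ground state also evolves by jumps [5,6]. Le Doussal, Müller and Wiese [7,8] computed the density of these static avalanches with replicas. Using Pankov's scaling of the Parisi function [9], they found $\tau=\rho=1$. Franz and Spigler recovered the density from Derrida–Ruelle cascades [10]. Both derivations assume Parisi's structure of the low-lying states and take $N\to\infty$ at fixed $N_{\rm fl}/N$. Yet if the law $1/N_{\rm fl}$ is correct, almost all jumps have $N_{\rm fl}\ll N$, where it is an extrapolation. The rigorous results on the Parisi measure [11,12] concern the same limit and do not count jumps.

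In this Letter we count the jumps directly, at $T=0$ and uniformly in their size. The couplings for which a given configuration is the ground state form a convex polyhedron, and an avalanche is the crossing of a facet. We estimate the Gaussian measure of the facets, and then the magnetization that they carry. Two ingredients have precedents. Our bound on the number of soft spins is a quantitative form of the stability argument of [13], and it must allow for the mutual frustration of soft spins noted in [4]. Gaussian integration by parts along a Lipschitz vector field was used in [14] to bound the probability of a small first gap. Here the vector field is adapted to each scale.

*Model and results –* Consider

$$H=-\sum_{i<j}J_{ij}\sigma_i\sigma_j-\sum_i(h+\kappa g_i)\sigma_i,\tag{1}$$

with independent centered Gaussians $J_{ij}$ and $g_i$ of variances $1/N$ and $1$. The width $\kappa\ge0$ is fixed. The field $h$ ranges over a compact interval $I$ of positive length, with $I\subset(0,\infty)$ if $\kappa=0$. We also treat the *zero-field* point $\kappa=h=0$, where distances are measured up to a global flip. Throughout, $N$ is large, positive constants depend only on $\kappa$ and $I$, and $\asymp$ means that the ratio lies between two such constants.

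Let $\nu_k$ be the density at zero energy of first excited states at distance $k$ from the ground state, defined in (7) below. In all these cases there is a constant $R_0$ such that

$$c\sqrt{N/k}\le\sum_{j=k}^{R_0k}\nu_j\le\sum_{j\ge k}\nu_j\le C\sqrt{N/k},\qquad 1\le k\le N/R_0 .\tag{2}$$

Let $\mathcal N(\cdot)$ be the mean number of jumps with a given property as $h$ sweeps $I$. Our main result is that, for a constant $R$,

$$\mathcal N(k\le N_{\rm fl}\le Rk)\asymp\sqrt N,\qquad \mathcal N(S\le\Delta M\le RS)\asymp\sqrt N .\tag{3}$$

These are the statements $\rho=1$ and $\tau=1$. We prove them in three settings:

1. For $\kappa>0$ and $I\subset(-\kappa,\kappa)$, on all scales: $1\le k\le N/R$ and $1\le S\le\sqrt N/R$. The total number of jumps is then $\mathcal N\asymp\sqrt N\ln N$.
2. At zero field, on the same scales, for the rate per unit field as $h\downarrow0$.
3. For $\kappa=0$ and $I\subset[2,\infty)$, when $k,S\ge1$, $Rk\le N^{1/100}$ and $RS\le N^{1/200}$.

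For $\kappa=0$ and every $I\subset(0,\infty)$ we also prove

$$c\sqrt N\ln N\le\mathcal N\le CN^{2/3}.\tag{4}$$

Finally, probe the system at any fixed $h$ with fields $ta_i$, where the $a_i$ are independent standard Gaussians. (For $\kappa=0$ take $h>0$ and $N$ odd, to exclude degeneracy under a global flip.) At $t=0$, the density of jumps $S$ of $\sum_ia_i\sigma_i$ per unit $t$ is

$$\rho(S)=\frac S2\sum_k\nu_k\frac{e^{-S^2/8k}}{\sqrt{8\pi k}}\asymp\frac{\sqrt N}{S},\qquad 1\le S\le\sqrt N .\tag{5}$$

The equality is the exact finite-$N$ version of the formula of [7], with $\Delta m=S/\sqrt N$, $q=1-2k/N$ and $\nu(q)dq\to\nu_k/2$.

These results have a simple interpretation. About $k$ spins have local fields below $x_k=\sqrt{k/N}$. They form clusters of energy $x_k$ and magnetization $\sqrt k$. The field needed to flip such a cluster is $x_k/\sqrt k=N^{-1/2}$, whatever its size.

The proofs use Gaussian concentration and isoperimetry [15], and the Brascamp–Lieb inequality [16]: a probability density $e^{-U}$ on a convex set, with Hessian $U''\ge a>0$, satisfies ${\rm Var}\,F\le a^{-1}\mathbb E|\nabla F|^2$.

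*Jumps as facets –* Fix a configuration $s$ and put $K_{ij}=J_{ij}s_is_j$, $K_{ii}=0$ and $K_{i0}=\kappa g_is_i$. The Gaussian density $\gamma$ of these variables does not depend on $s$. For a set $A$ of spins write $s(A)=\sum_{i\in A}s_i$, likewise for other vectors, and $K[A]=\sum_{i,j\in A}K_{ij}$. Flipping $A$ gives a state $s^A$ and costs $2e(A)$, where

$$e(A)=\sum_{i\in A}\sum_{j\notin A}K_{ij}+h\,s(A)=\lambda(A)-K[A].\tag{6}$$

The sum includes $j=0$, and $\lambda_i=e(\{i\})$ is the local field. Thus $s$ is a ground state exactly on the polyhedron $\mathcal P_s=\{e(B)\ge0\text{ for all }B\}$. Define

$$\mathbb EF=\sum_s\int_{\mathcal P_s}\!F\gamma\,dK,\quad \langle F\rangle_A=\sum_s\int_{\mathcal P_s}\!F\,\delta(e(A))\gamma\,dK,\quad \nu_k=\sum_{|A|=k}\langle1\rangle_A .\tag{7}$$

The second expression is an unnormalized integral over the full facet $e(A)=0$.

For $\kappa=0$ we avoid double counting as follows. We keep one of $\pm s$ when their energies coincide identically, we omit the set of all spins, and we keep the smaller of $A,A^c$ when they define the same facet. Then $\mathbb E$ is the disorder average in the ground state.

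Exchanging the degenerate states $s$ and $s^A$ preserves $\langle\cdot\rangle_A$ and reverses $s(A)$. We call this the *swap*. For $\kappa=0$ we use it only where both states have positive magnetization $M$.

Almost surely each jump crosses a single facet. Since $\partial_he(A)=s(A)$, changing variables from $e(A)$ to the crossing field gives the Kac–Rice formula

$$\mathcal N(\cdot)=\int_Idh\sum_A\big\langle(-s(A))_+\,\mathbf 1(\cdot)\big\rangle_A,\qquad N_{\rm fl}=|A|,\quad\Delta M=-2s(A).\tag{8}$$

Let $v=\kappa^2+1-1/N$. Let $\partial_i$ be the derivative in the direction that raises every $K_{ij}$ with $j\ne0,i$ at rate $1/(Nv)$, and $K_{i0}$ at rate $\kappa^2/v$. Then $\partial_i\lambda_i=1$, $\partial_i\lambda_j=1/(Nv)$ and $\partial_i\ln\gamma=-(\lambda_i-hs_i)/v$. The quantity $w_i(A)=\partial_ie(A)$ lies in $[0,1]$. It is at least $1/2$ if $i\in A$ and $|A|\le N/2$, and

$$w(A):=\sum_iw_i(A)=\frac{|A|}v\Big[\kappa^2+2\Big(1-\frac{|A|}N\Big)\Big].\tag{9}$$

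For locally Lipschitz $V_i$ of polynomial growth, the divergence theorem on each $\mathcal P_s$ gives

$$\sum_A\Big\langle\sum_iw_i(A)V_i\Big\rangle_A=\mathbb E\sum_i\Big[\frac{\lambda_i-hs_i}{v}V_i-\partial_iV_i\Big].\tag{10}$$

We first discard some rare events. Let $\|\cdot\|_m$ be the $L^m$ norm under $\mathbb E$. The variable $Z=|h|+N^{-1}\sum_i\lambda_i$ is at most $\|J\|+\kappa|g|/\sqrt N+2|h|$. Hence $\|Z\|_m\le C$ for $m\le CN$, and $\mathbb E[Z^2;Z>Z_0]\le e^{-cN}$ for some constant $Z_0\ge1$.

For $\kappa=0<h$, put $m_h={\rm erf}(h/\sqrt2)$. For any small fixed $\epsilon_0>0$,

$$\Pr\big(M<(m_h-\epsilon_0)N\big)\le e^{-cN}.\tag{11}$$

To see this, let $-\Psi(y)$ be the ground-state energy of spins $2,\dots,N$ in the additional fields $y=(J_{1j})$. Then $s_1={\rm sign}(h+Y)$, where $Y=[\Psi(y)-\Psi(-y)]/2$ is an odd, 1-Lipschitz function of the standard Gaussian vector $\sqrt Ny$. Isoperimetry gives $\mathbb Es_1\ge\Pr(|Y|<h)\ge m_h$. By convexity, $M(h)$ is at least the difference quotient of $-\min H$ over a short fixed interval ending at $h$. Concentration of $\min H$ now yields (11).

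Insert $V_i=(Z-Z_0)_+$ in (10), and then the indicator of the event in (11), which depends only on $s$. As $w(A)\ge c$, we get

$$\sum_A\langle Z\,\mathbf 1(Z>Z_0+1)\rangle_A\le e^{-cN},\qquad \sum_A\langle\mathbf 1(M<(m_h-\epsilon_0)N)\rangle_A\le e^{-cN},\tag{12}$$

the latter for $\kappa=0<h$. In that case $e(A^c)\ge e(A)=0$ implies $N-|A|\ge M/2$.

Fix a small $c_0\le1/24$, specified below, and call a facet *large* if $|A|>c_0N$. By (9) and (12), large facets have $w(A)\ge cN$ outside a set of measure $e^{-cN}$. Taking $V_i=1$ in (10) shows that their total measure is $O(1)$.

*Counting soft spins –* Let $n(y)$ be the number of spins with $\lambda_i\le y$. We claim that

$$\|n(y)\|_k\le CNy^2\qquad\text{for integers }1\le k\le Ny^2 .\tag{13}$$

Take a set $D$ with $|D|\le N/2$, and let $K_D$ be the matrix of its internal couplings. The sums $z_i=\sum_{j\notin D}K_{ij}$, $i\in D$, are independent Gaussians of variance $v_D=\kappa^2+1-|D|/N\ge1/2$. Let $\omega$ denote the Gaussian coordinates orthogonal to $K_D$ and $z$. Since $\lambda_i=z_i+hs_i+(K_D\mathbf 1)_i$, we may use $(K_D,\lambda_D,\omega)$ as coordinates.

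Change $K_D$ and $\lambda_D$ by $\delta K$ and $\delta\lambda$ at fixed $\omega$, and put $q(B)=\delta\lambda(B)-\delta K[B]$ for $B\subset D$. By (6), for every $B$,

$$\delta e(B)=(1-\alpha)\,q(B\cap D)+\alpha\,q(D\setminus B),\qquad\alpha=\frac{|B\setminus D|}{Nv_D}\in[0,1].\tag{14}$$

Any change with $q\ge0$ therefore maps $\mathcal P_s$ into itself.

For a large constant $\mu$ we prove, by downward induction, that

$$\|n(x_m/\mu)\|_m\le m/c_0\qquad\text{for all integers }m\ge\mu^2 .\tag{15}$$

This is trivial for $m\ge c_0N$. Suppose that it holds for all $m>k$. Choosing $m=\lceil\mu^2Ny^2\rceil$ gives $\|n(y)\|_k\le2\mu^2Ny^2/c_0$ for all $y\ge x_k$. In particular, (15) implies (13).

Now let $\mu^2\le k<c_0N$, $|D|=k$ and $x=x_k/\mu$. If all $\lambda_i\le x$ on $D$, stability forces $K_D$ into the set $\mathcal E=\{K[B]\le x|B|\text{ for all }B\subset D\}$.

To bound its probability, let $\ell$ be the least even integer above $16\pi k/\mu^2$. Let $F$ be the average, over the $\ell$-subsets $B$ of $D$, of $\max_{B'\subset B}K[B']$. Take for $B'$ one half of $B$, together with those spins of the other half whose total coupling to it is positive. This shows that $F$ has Gaussian mean at least $\ell^{3/2}/(2\sqrt{\pi N})$. On $\mathcal E$ we have $F\le\ell x$, which is at most half of that value. Each partial derivative of $F$ is at most $2(\ell/k)^2$ in modulus, so concentration gives

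$$\gamma(\mathcal E)\le e^{-k^2/(64\pi\ell)}\le e^{-c\mu^2k}.\tag{16}$$

Replace $K_D$ by an independent copy $K'$, restricted to the event $\|K'\|\le Cx_k$, which has probability at least $1/2$. At the same time raise all $\lambda_i$ on $D$ by $t=\|K_D\|+Cx_k$. Then $q\ge0$, so $s$ remains a ground state. The density of $z$ falls by at most a factor $e^{Ck(1+t^2)}$. Summing over $s$ and $D$,

$$\mathbb E\binom{n(x)}k\le2\int_{\mathcal E}d\gamma(K_D)\,e^{Ck(1+t^2)}\,\mathbb E\binom{n(x+t)}k .$$

By the induction hypothesis, the last factor is at most $[C\mu^2(x+t)^2/(c_0x_k^2)]^k$. The ratio $\|K_D\|/x_k$ exceeds $C+r$ with probability at most $2e^{-kr^2/4}$, and $x_k^2\le c_0$. Choose $c_0$ small, independently of $\mu$. Cauchy–Schwarz and (16) then bound the right side by $(C\mu^2e^{-c\mu^2/2})^k$, which is below one for large $\mu$. Since $n^k\le k^k[1+\binom nk]$, this proves (15) for $m=k$.

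*Avalanches consist of soft spins –* Call a point of a facet with $|A|=k\le c_0N$ *regular* if $\lambda(A)\le Lkx_k$. For a large constant $L$,

$$\sum_{|A|=k}\langle\mathbf 1(\text{not regular})\rangle_A\le\sqrt N\,e^{-k}.\tag{17}$$

For $k=1$ we have $\lambda(A)=0$, and there is nothing to prove. For $k\ge2$ use the coordinates above with $D=A$. The variable $T=K[A]$ is Gaussian with variance $\varsigma^2=2k(k-1)/N$, and on the facet $T=\lambda(A)$ and $z(A)=-hs(A)$.

Lower all entries of $K_A$ equally, at fixed $\lambda_A$, until $K[A]$ takes a value in $[-\varsigma,0]$. By (14) the point stays in $\mathcal P_s$. The density of $K[A]$ grows by a factor of at least $e^{NT^2/4k^2-1/2}$. Only the mean of $z$ changes, and the density of $z$ falls by at most $e^{(|h|k+T+\varsigma)^2/k}$. Using $k\le N/24$ and averaging over the final value, we find for $F\ge0$

$$\langle F(\lambda_A)\rangle_A\le\varsigma^{-1}C^k\,\mathbb E\big[F(\lambda_A)\,e^{-N\lambda(A)^2/8k^2}\big].$$

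For $\lambda(A)>Lkx_k$ and $L\ge16$, the exponential is at most $e^{-L^2k/16}e^{-\lambda(A)/x_k}$. By (13),

$$\mathbb E\sum_{|A|=k}e^{-\lambda(A)/x_k}\le\frac1{k!}\Big\|\sum_{j\ge1}e^{1-j}n(jx_k)\Big\|_k^k\le C^k,$$

and (17) follows.

Now take $V_i=(2y-\lambda_i)_+$ in (10), with $y=Lx_k$ and $k\le c_0N$. The right side is at most $C\,\mathbb En(2y)\le CNy^2$. On the left, all terms are nonnegative, and regular points with $|A|\le k$ contribute at least $|A|y/2$. Adding (17) and the large facets, we obtain for all $k\le N$

$$Q(k):=\sum_{j\le k}j\nu_j\le C\sqrt{kN}.\tag{18}$$

A dyadic sum gives the upper bound in (2).

*Marginality on every scale –* We next show that (18) is saturated. We find the first scale above $x_k$ at which soft spins are dense, and push those spins towards zero field. Stiffening the others prevents avalanches larger than $k$, so that (10) must be balanced by the smaller ones.

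Let $k\le c_0N$ exceed a large constant, and put $x=x_k$ and $y_j=2^jx$. Let $\phi(u)=\min\{1,(2-u)_+\}$ and

$$a_j=\phi\Big(\frac{\sum_i\phi(\lambda_i/y_j)}{\epsilon Ny_j^2}\Big),\qquad\chi_j=(1-a_j)\prod_{l<j}a_l,\qquad\epsilon=\frac1{64L^2Z_0^2}.$$

If $Z\le Z_0$, then $n(2Z_0)\ge N/2$, so $a_j=0$ for the index with $2Z_0\le y_j<4Z_0$. The $\chi_j$ up to this index then sum to one. Hence some deterministic $j$ with $y_j<4Z_0$ satisfies $\mathbb E\chi_j\ge2^{-j}/4$. Fix it, and write $y=y_j$ and $\chi=\chi_j$. We have $y\,\mathbb E\chi\ge x/4$. Wherever $\chi>0$,

$$n(2y)\ge\epsilon Ny^2,\qquad n(u)<8\epsilon Nu^2\quad\text{for }x\le u\le y/2 .$$

With constants $\Gamma$ and $p$, to be chosen in this order, define

$$V_i=\chi\,[F\,r(\lambda_i)-f(\lambda_i)],\qquad F=\sum_if(\lambda_i),$$

$$f(\lambda)=\Big(1-\frac\lambda{4y}\Big)_+^p,\qquad r(\lambda)=\frac\Gamma N\Big[1+\frac1{(\lambda+y)^2}\Big].$$

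Consider a regular point with $|A|>k$ and $\chi>0$. At least half of the spins of $A$ have $\lambda_i\le u:=2Lx_{|A|}$. Thus $n(u)\ge Nu^2/(8L^2)$, which forces $y<2u$. It follows that $\sum_iw_i\,r(\lambda_i)\ge\Gamma/(144L^2)$. On large facets with $w(A)\ge cN$, the same sum is at least $c\Gamma$.

Choose $\Gamma$ so that both bounds exceed one. Since $\sum_iw_if(\lambda_i)\le F$, we have $\sum_iw_iV_i\ge0$ at all these points. Elsewhere $\sum_iw_iV_i\ge-w(A)\ge-C|A|$. By (17), the left side of (10) is therefore at least $-CQ(k)-C\sqrt N$.

For the right side, put $F'=\sum_i|f'(\lambda_i)|\ge pF/4y$ and $W=1+Z+(y/N)\sum_i(\lambda_i+y)^{-3}$. There are four contributions, with constants independent of $p$:

- The derivative of $f(\lambda_i)$ gives $-\chi F'$.
- The derivative of $F$ gives at most $2\chi F'\max r\le C\chi F'/k\le\chi F'/2$.
- The derivative of $r$ and the term with $\lambda_i-hs_i$ together give at most $C\chi FW/y$.
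- The derivative of $\chi$ gives at most $C[1+n(4y)/Ny^2]\sum_{l\le j}n(2y_l)/(Ny_l^3)$. By (13), its mean is at most $C/x$.

So the right side of (10) is at most

$$y^{-1}\,\mathbb E[\chi F\,(CW-p/8)]+C/x .\tag{19}$$

With $m=\lfloor Ny^2\rfloor$, a dyadic decomposition and (13) give $\|W\|_m\le C_1$. The event $W>eC_1$ thus has probability at most $e^{-m}$. By Hölder's inequality and $F\le n(4y)$, it contributes at most $Cme^{-m/2}/y\le C/x$ through the term $CW$.

Take $p=16eCC_1$, and note that $F\ge2^{-p}\epsilon Ny^2$ where $\chi>0$. Then (19) is at most $-cNy\,\mathbb E\chi+C/x\le-cNx/4+C/x$. Comparing the two sides of (10),

$$Q(k)\ge c\sqrt{kN}-C\sqrt N .\tag{20}$$

By monotonicity this extends to $k\le N$. Together with (18) it gives $Q(R_0k)-Q(k)\ge\sqrt{kN}$ for large $R_0$, which completes the proof of (2).

Equation (5) follows at once. The probe is independent of the facet, the jump $S=-2\sum_{i\in A}a_is_i$ is Gaussian of variance $4|A|$, and $\partial_te(A)=-S/2$. This gives the equality, and a dyadic sum using (2) gives the two bounds.

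*From gaps to magnetization jumps –* A uniform field is not independent of the ground state, so $s(A)$ must be estimated. We need two bounds:

$$\int_Idh\sum_{|A|\le k}\langle s(A)^2\rangle_A\le C\sqrt{kN},\tag{21}$$

$$\int_Idh\sum_{k\le|A|\le R_0k}\big\langle\mathbf 1(s(A)\le-c\sqrt k)\big\rangle_A\ge c\sqrt{N/k}.\tag{22}$$

Together with (2) and (8), these imply (3). For $N_{\rm fl}$, the lower bound follows from (22), and the upper bound from (21) and Cauchy–Schwarz. For $\Delta M\in[S,RS]$, the sets with $|A|\le S^2$ contribute at most $C\sqrt N$, because $|s(A)|\le2s(A)^2/S$. The others contribute at most $RS\sum_{j>S^2}\nu_j\le C\sqrt N$. For the lower bound, use (22) with $k$ a suitable multiple of $S^2$, and remove the points with $\Delta M>RS$ by (21) and Chebyshev's inequality.

We shall also use an elementary fact. Suppose that the signs $s_i$, $i\in A$, are independent, and that at least half of them have means bounded away from $\pm1$. Then $\mathbb Es(A)^2\ge c|A|$ and $\mathbb Es(A)^4\le C[\mathbb Es(A)^2]^2$. The Paley–Zygmund inequality gives

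$$\Pr\big(|s(A)|\ge c\sqrt{|A|}\big)\ge c .\tag{23}$$

In setting 1, the constraints depend on $s$ only through $b_i=K_{i0}+hs_i$. Given the $K_{ij}$ and $b$, the $s_i$ are therefore independent under $\langle\cdot\rangle_A$, with means $\tanh(hb_i/\kappa^2)$. Summing them out leaves a measure on a convex set, with weight $e^{-b_i^2/2\kappa^2}\cosh(hb_i/\kappa^2)$ for each $b_i$. Its potential has Hessian at least $(\kappa^2-h^2)/\kappa^4$.

By the swap, $b_i$ and $\tanh(hb_i/\kappa^2)$ have mean zero for $i\in A$. Brascamp–Lieb then gives

$$\langle s(A)^2\rangle_A\le\frac{\kappa^2|A|}{\kappa^2-h^2}\langle1\rangle_A,\qquad\langle b_i^2\rangle_A\le\frac{\kappa^4}{\kappa^2-h^2}\langle1\rangle_A\quad(i\in A).\tag{24}$$

The first bound and (18) prove (21). The second allows us to apply (23) on at least half of each facet, and the swap and (2) then prove (22).

In setting 2, the polyhedron does not depend on $s$, so $s$ is uniformly distributed on each facet. A small field favors the class $\pm s$ by $h|M(s)|$. At fixed $N$, two crossings in $(0,h]$ have probability $O(h^2)$. The rate at $h=0^+$ is thus given by the integrand of (8), with $-s(A)$ replaced by

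$$\tfrac12\big(|M(s^A)|-|M(s)|\big)_+=\min\{|s(A)|,|s(A^c)|\}\;\mathbf 1\big(s(A)s(A^c)<0\big).$$

The two sums are independent and $|A|\le N/2$. So (2) and (23) give (21) and (22) for this quantity, without the integral over $h$.

*A uniform field alone –* Now let $\kappa=0<h$. The idea is that the magnetized spins outside $A$ exert a Gaussian random field on $A$.

Let $|A|\le k\le N^{1/100}$, $N'=N-|A|$, $v_A=N'/N$ and $\theta=s(A^c)/N'$. For $i\in A$ and $j\notin A$, decompose

$$K_{ij}=K^\perp_{ij}+\frac{u_is_j}{N'},\qquad u_i=\sum_{j\notin A}K_{ij}s_j,\qquad b_i=hs_i+\theta u_i .$$

The $u_i$ are independent Gaussians of variance $v_A$, independent of $K^\perp$. With $B'=B\setminus A$,

$$e(B)=e^\perp(B)+b(B\cap A)+\frac{s(B')}{N'}\big[u(A\setminus B)-u(A\cap B)\big],\tag{25}$$

where $e^\perp$ involves neither $u$ nor the signs $s_A=(s_i)_{i\in A}$.

Put $\delta=N^{-0.98}$. Call a point of the facet *loose* if

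$$\theta\ge m_h-2\epsilon_0,\qquad K[A]\le1,\qquad e(B)\ge\delta|s(B')|\quad\text{for all }B .$$

Change $s_A$ arbitrarily, keeping $b$ and all other coordinates fixed. By (25), $e(A)$ is unchanged, and $e(B)$ changes by at most $2h|A||s(B')|/(\theta N')\le\delta|s(B')|$. A loose point therefore stays on a facet labeled by $A$.

Let $\mathcal C$ be the set of points that satisfy the first two conditions and stay on such a facet for every choice of $s_A$. It contains the loose points and is invariant under the swap. For fixed signs outside $A$, it is convex in $b$ and the other continuous coordinates. On $\mathcal C$ the signs $s_A$ are *exactly* conditionally independent, with means $\tanh(hb_i/v_A\theta^2)$.

We now show that almost all points are loose:

$$\int_Idh\sum_{|A|\le k}|A|\,\langle\mathbf 1(\text{not loose})\rangle_A\le CN^{-0.01}\sqrt{kN}.\tag{26}$$

Put $y=N^{-1/12}$ and $M_0=N^{0.76}$. Call a point *typical* if

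(a) $Z\le Z_0+1$ and $M\ge(m_h-\epsilon_0)N$;

(b) $n(y)\le CNy^2$, and $|K[B]|\le|B|^{3/2}N^{-1/2}\ln N$ for all $B$;

(c) $e(B)\ge\delta|s(B')|$ whenever $|s(B')|\ge M_0$.

Failures of (a) are controlled by (12). For the others, raise all $K_{ij}$ by $t/N^2$, with $0\le t\le1$. This raises $e(B)$ by $t|B|(N-|B|)/N^2\le1$. Under (a) it lowers $\gamma$ by at most a constant factor. The prisms swept out by different facets are disjoint, since a line enters $\mathcal P_s$ only once. So if a set $X$ of facet points obeys (a) and its prisms lie in an event $X^+$, then

$$\sum_{|A|\le k}|A|\langle\mathbf 1_X\rangle_A\le CN\Pr(X^+).\tag{27}$$

If (b) fails, it still fails after the shift, with $y$ doubled and $\ln N$ halved. This has probability smaller than any power of $N$, by (13) and by a union bound over $B$ and the signs on $B$.

If (c) fails, then after the shift some $B$ has $|s(B)|\ge M_0/2$ and $e(B)\le4|s(B)|/M_0$. Put $\eta=8/M_0$. At one of the fields $h\pm\eta$, the state $s^B$ lies below $s$ by at least $\eta M_0/2$. Convexity then implies $M(h+\eta)-M(h-\eta)\ge M_0/2$. The left side has integral at most $4\eta N$ over $h$, so these fields occupy a length of at most $64N/M_0^2$. By (27), atypical points contribute at most $CN^{0.48}$ to (26).

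Next we move the typical points along a flow for unit time. The couplings with $j,l\notin A$ get the velocity

$$\dot K_{jl}=\frac{\psi(\lambda_j)+\psi(\lambda_l)}N,\qquad\psi(\lambda)=8\delta\,(1-\lambda/y)_++N^{-1.01},$$

and the others stay fixed. This flow preserves $e(A)$ and decreases no $e(B)$, so it maps the facet injectively into itself. It raises each $\lambda_j$ by at most $18\delta$.

Its divergence is at least $-8\delta n(y)/y$. By (b), $\sum_{l\notin A}K_{jl}\le\lambda_j+h+1$, so $\ln\gamma$ decreases at a rate of at most $C\delta n(y)+CN^{-0.01}$. The image of the typical points thus retains a fraction $1-CN^{-0.01}$ of their measure.

Every image point is loose. The first two conditions follow from (a) and (b). The third is trivial if $B'$ is empty, and otherwise there are three cases:

- Let $|B'|\le N^{4/5}$. Either $e(B)\ge\delta|B'|$ already, or (6) and (b) give $\lambda(B')\le e(B)+K[B]\le|B'|y/4$. In the latter case the mean of $\lambda$ over $B'$ stays below $y/2$ along the flow, and $e(B)$ gains at least $\delta|B'|$.
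- Let $|B'|>N^{4/5}$ and $|s(B')|<M_0$. Then $N'-|B'|\ge s(A^c\setminus B')\ge cN$. The constant part of $\psi$ adds at least $cN^{-0.21}\ge\delta M_0$ to $e(B)$.
- If $|s(B')|\ge M_0$, condition (c) applies.

With (18), this proves (26).

To use (23) we must still bound the $b_i$. Put $d_i=z_i+hs_i=\lambda_i-(K_A\mathbf 1)_i$. On the facet, $e(A\setminus\{i\})\ge0$ gives $0\le\lambda_i\le2(K_A\mathbf 1)_i$. Hence

$$\sum_{i\in A}|d_i|\le K[A]\le1\qquad\text{on }\mathcal C .\tag{28}$$

So $|b_i|\le|\zeta_i|+2h+1$, where $\zeta_i=u_i-\theta z_i=\sum_{j\notin A}K_{ij}(s_j-\theta)$.

Consider the vector field with components $-\tanh(\zeta_i)(s_j-\theta)/N$ along $K_{ij}$ for $i\in A$, $j\notin A$, and $4|A|/(NN')$ along $K_{jl}$ for $j,l\notin A$. It preserves $e(A)$. Its first part changes $e(B)$ at a rate of at most $2|A|\min(|B'|,N'-|B'|)/N$ in modulus, and its second part raises $e(B)$ at least as fast. The field thus points into the facet along its boundary. The divergence theorem on the facet gives

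$$\Big\langle\sum_{i\in A}\zeta_i\tanh\zeta_i\Big\rangle_A\le|A|\,\big\langle1+2K[A^c]/N'\big\rangle_A\le|A|\,\langle1+4Z\rangle_A ,$$

where we used $K[A^c]\le\lambda(A^c)$.

Now use (12), Markov's inequality, and (26) with $R_0k$ in place of $k$. At least half of the measure of the facets with $k\le|A|\le R_0k$, integrated over $h$, lies in $\mathcal C$ and has $\sum_{i\in A}|b_i|\le C|A|$. Equation (23) applies there. With the swap and (2), this proves (22) for $R_0k\le N^{1/100}$ and every $I\subset(0,\infty)$.

Each such window contains at least $c\sqrt N$ jumps on average, and there are $c\ln N$ disjoint windows. This is the lower bound in (4).

For the upper bound in (4), jumps with $N_{\rm fl}\le k$ number at most $C\sqrt{kN}$, by (8) and (18). Since the jumps of $M$ add up to at most $2N$, we also have $\int_Idh\sum_A\langle(-s(A))_+^2\rangle_A\le N$. By Cauchy–Schwarz and (2), the remaining jumps number at most $C(N/k)^{1/4}N^{1/2}$. Take $k=N^{1/3}$.

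It remains to prove (21) in setting 3. The variable $\xi_i=d_i-b_i=\sum_{j\notin A}K^\perp_{ij}$ is Gaussian with variance $v_A(1-\theta^2)$. After summing over $s_A$ on $\mathcal C$, the potential has second derivative at least $\alpha$ in $b_i$ and equal to $\beta$ in $\xi_i$, where

$$\alpha=\frac1{v_A\theta^2}-\frac{h^2}{v_A^2\theta^4},\qquad\beta=\frac1{v_A(1-\theta^2)},\qquad\alpha+\beta=\frac{v_A\theta^2-h^2(1-\theta^2)}{v_A^2\theta^4(1-\theta^2)} .$$

(If $\theta=1$, then $\xi_i=0$ and we read $\beta=\infty$.) For $h\ge2$,

$$1-m_h\le\sqrt{\frac2\pi}\,\frac{e^{-h^2/2}}h<\frac1{2(1+h^2)}\le1-\frac h{\sqrt{1+h^2}} .$$

So $\alpha+\beta\ge c$ on $\mathcal C$ when $\epsilon_0$ is small, although $\alpha$ may be negative.

Multiply the measure by $\exp(-\Gamma\sum_id_i^2/2)$, with a new large constant $\Gamma$. By (28), this factor lies between $e^{-\Gamma/2}$ and $1$. The Hessian in $(b_i,\xi_i)$ is now at least the form $\alpha b^2+\beta\xi^2+\Gamma(b+\xi)^2\ge c(b^2+\xi^2)$. The remaining coordinates are Gaussian, and the modified measure is still invariant under the swap.

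Brascamp–Lieb, applied to $\sum_{i\in A}\tanh(hb_i/v_A\theta^2)$, therefore gives $\langle s(A)^2\mathbf 1_{\mathcal C}\rangle_A\le C|A|\langle1\rangle_A$. Outside $\mathcal C$, use $s(A)^2\le k|A|$ and (26). This proves (21) for $k\le N^{1/100}$, and completes the proof of (3).

*Conclusion –* The exponents $\tau=\rho=1$, obtained in [7] from the largest avalanches, hold at finite $N$ down to single spins in the settings above. They follow from the stability of the ground state and the Gaussian law of the couplings, with no assumption on replica-symmetry breaking. In setting 1 the magnetization curve has of order $\sqrt N\ln N$ steps, of which only of order $\sqrt N$ flip a given finite fraction of the spins or more.

Our results are disorder averages and hold up to constant factors. They do not determine the amplitude, for which [7,9] suggest $\nu_k\simeq0.453\sqrt N\,k^{-3/2}$ when $1\ll k\ll N$. For a uniform field without random fields, we expect the lower bound in (4) to be sharp but have not proved it. The one missing estimate is (21) for all sizes and fields.
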